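\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\stabcat}{\widehat{\textup{Mod}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\kos}[1]{k/\!\!/#1}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

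\title{A short proof of (co)stratification for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C07, Secondary: 18G80, 20C12}
\keywords{stable module category, stratification, costratification, infinite groups}

\begin{document}

\begin{abstract}
We give a short proof of Kendall's classification of the localising tensor ideals and the colocalising hom-closed subcategories of the stable module category of an $\mathrm{LH}\Phi_k$ group. A single argument reads off both classifications from the modules obtained by inducing Rickard idempotents from the finite subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The modular representations of a finite group can rarely be listed, but cohomology tells us exactly which of them can be built from which others. This is due to Benson, Carlson, and Rickard \cite{BCR} for finite dimensional modules, and to Benson, Iyengar, and Krause \cite{BIKfin,BIKcol} in general. Barthel, Benson, Iyengar, Krause, and Pevtsova \cite{BBIKP} extended these results from fields to noetherian coefficient rings.

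Kendall \cite{K1} constructed a stable category $\stabcat(kG)$ for a large class of infinite groups. Its tensor unit may fail to be compact and the cohomology ring may fail to be noetherian, so the general theories of stratification in \cite{BIKstrat,BHS} are not available. He nevertheless obtained the following classification \cite[Theorem~1.1]{K2}, of which we give a new proof.

\begin{theorem}[See Theorem~\ref{main}]\label{intro}
Let $G$ be an $\textup{LH}\Phi_k$ group, where $k$ is a commutative noetherian ring of finite global dimension. There are bijections
\[
\left\{\begin{gathered}\text{localising tensor}\\ \text{ideals of $\stabcat(kG)$}\end{gathered}\right\}
\longleftrightarrow
\left\{\begin{gathered}\text{subsets of}\\ \colim_{F\in\mathcal{A}_{\mathcal F}(G)}\Proj H^*(F,k)\end{gathered}\right\}
\longleftrightarrow
\left\{\begin{gathered}\text{colocalising hom-closed}\\ \text{subcategories of $\stabcat(kG)$}\end{gathered}\right\}.
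\]
\end{theorem}

Here $F$ runs over the finite subgroups of $G$, and a morphism $F\to F'$ in $\mathcal{A}_{\mathcal F}(G)$ is a homomorphism of the form $x\mapsto g^{-1}xg$ with $g\in G$.

The proof in \cite{K2} is by descent for lattices of subcategories. It develops Mackey and Green $2$-functors for infinite groupoids, shows that compatible families of ideals can be glued, and carries out a dual argument for colocalising subcategories. The two resulting limits are then computed using the Avrunin--Scott identity and the orthogonality theorem of \cite{BCHS}.

We work with objects instead. Each prime $\p\in\Proj H^*(F,k)$ has a Rickard idempotent $\Gamma_\p$, and we induce it to $G$. The induced modules behave like the residue fields of a noetherian ring. Together they generate, each of them is minimal, and two of them are orthogonal unless they define the same point of the colimit. Minimality comes from the projection formula, and the colimit appears through one application of the Mackey formula. The theorem follows from these three facts in a few lines. Nothing has to be glued, no Balmer spectrum is involved, and the colocalising half needs no separate proof.

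We quote the same two main inputs as \cite{K2}: the construction of the stable category and the theorem for finite groups. They are stated in Section~\ref{setup}. No result of \cite{K2} is used, and we include a proof that finite subgroups detect the zero object.

Several of the ideas have earlier sources. Classifying subcategories by the residue objects they contain is Neeman's method \cite{Nchrom,Ncoloc}, and induction was used to pass from elementary abelian to finite groups in \cite{BIKfin,BIKcol}. Apart from \cite{K2}, the closest work is that of G\'omez \cite[Section~3]{Gomez}. He uses the projection formula, without assuming rigidity, to test membership of a localising ideal along a family of functors; Lemma~\ref{minimal} rests on the same use of that formula. His criterion for minimality there concerns rigidly-compactly generated categories whose spectra inject disjointly, whereas here points must be identified. For the view of cosupport as support in the opposite category, see \cite{BCHS} and also \cite{Ver}.

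\section{Setup}\label{setup}

Throughout, $k$ and $G$ are as in Theorem~\ref{intro}. We first recall the class of groups \cite{Krop,MS}.

\begin{definition}
A group $H$ has \emph{type $\Phi_k$} if a $kH$-module has finite projective dimension whenever its restrictions to all finite subgroups do. Such groups form the class $\textup{H}_0\Phi_k$. For an ordinal $\alpha>0$, a group is in $\textup{H}_\alpha\Phi_k$ if it acts cellularly on a contractible complex of finite dimension with each cell stabiliser in some $\textup{H}_\beta\Phi_k$, $\beta<\alpha$. A group is in $\textup{LH}\Phi_k$ if each of its finitely generated subgroups lies in a subgroup belonging to some $\textup{H}_\alpha\Phi_k$.
\end{definition}

\subsection{Stable module category}
We abbreviate $\stabcat(kG)$ to $\T_G$. It is the category of Gorenstein projective $kG$-modules modulo maps which factor through a projective, so its zero objects are the projective modules. By \cite[Theorem~1.1]{K1} it is a compactly generated tensor triangulated category, arising from a monoidal model structure. Its tensor product is $\otimes_k$ with the diagonal action, and its internal hom, written $\hom$, is the derived functor of $\Hom_k$. Both are exact in each variable. We denote the tensor unit by $\one$.

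Gorenstein projective modules are projective over $k$, since $k$ has finite global dimension. For a finite group $F$ the converse holds, and $\T_F$ is the stable category of \cite[Section~2]{BBIKP}, with unit $k$.

Let $F\le G$ be finite. Restriction $\down$ and induction $\up$ are exact and preserve direct sums, projectives, and Gorenstein projectives. They therefore give exact coproduct-preserving functors between $\T_G$ and $\T_F$, with $\up$ left adjoint to $\down$. By Brown representability \cite[Theorem~4.1]{Nbrown}, $\down$ also has a right adjoint $\Up$, which is exact and preserves products. If $X\up=0$ then $X=0$, because $X$ is a summand of $X\up\down$.

We use the projection and Mackey formulas, which are isomorphisms of modules. For finite subgroups $F,F'\le G$ and objects $M\in\T_G$, $X\in\T_F$, $Y\in\T_{F'}$, they read
\begin{align}
X\up_F^G\otimes M&\cong (X\otimes M\down_F)\up_F^G,\label{projection}\\
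X\up_F^G\otimes Y\up_{F'}^G&\cong\bigoplus_{g\in F\backslash G/F'}\bigl(X\down_{D_g}\otimes c_g^*Y\bigr)\up_{D_g}^G.\label{mackey}
\end{align}
Here $D_g=F\cap gF'g^{-1}$, the map $c_g\colon D_g\to F'$ is $x\mapsto g^{-1}xg$, and the double coset representatives may be chosen freely.

\subsection{Closed subcategories}
We treat the two classifications together, using the following notation.
\[
\begin{array}{l|ccc}
 & X*M & \text{sum} & I_F\\ \hline
\text{tensor case} & X\otimes M & \text{coproduct} & \up_F^G\\
\text{hom case} & \hom(X,M) & \text{product} & \Up_F^G
\end{array}
\]
A statement involving this notation is asserted in both cases.

\begin{definition}
A triangulated subcategory $\C$ of $\T_G$ is \emph{closed} if it is closed under sums and under $X*-$ for all $X\in\T_G$. The same definition applies to $\T_F$.
\end{definition}

Closed subcategories are thick, by the Eilenberg swindle. They are the localising tensor ideals in the tensor case, and the colocalising hom-closed subcategories in the hom case.

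We have $\one*M\cong M$ and $(X\otimes Y)*M\cong X*(Y*M)$. Moreover, $X*-$ preserves sums and $-*M$ takes coproducts to sums. Hence, for any closed $\C$ and any $M$,
\begin{equation}\label{ideal}
\{X\mid X*M\in\C\}\quad\text{is a localising tensor ideal.}
\end{equation}
The functor $I_F$ is exact and preserves sums, and for $X\in\T_F$ and $M\in\T_G$ we have
\begin{equation}\label{star}
X\up_F^G*M\cong I_F(X*M\down_F).
\end{equation}
In the tensor case this is \eqref{projection}. The hom case follows by regarding the two sides of \eqref{projection} as functors of $M$ and taking right adjoints.

\subsection{Finite groups}
For a finite group $F$ put $V_F=\Proj H^*(F,k)$. A class $\zeta\in H^n(F,k)$ gives a morphism $k\to\Sigma^nk$ in $\T_F$, whose cone we denote by $\kos{\zeta}$. For $\p\in V_F$, let $\Gamma_\p\in\T_F$ be the Rickard idempotent at $\p$, that is, the value on $k$ of the local cohomology functor at $\p$.

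\begin{theorem}[{\cite[Theorem~A and Corollary~10.4]{BBIKP}}]\label{finite}
The category $\T_F$ is stratified and costratified by $H^*(F,k)$, with support $V_F$. Explicitly:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The objects $\Gamma_\p$, for $\p\in V_F$, are non-zero and generate $\T_F$ as a localising tensor ideal.
\item If a closed subcategory of $\T_F$ contains an object $M$ with $\Gamma_\p*M\ne0$, then it contains $\Gamma_\p*N$ for every $N\in\T_F$.
\item For homogeneous $\zeta$, we have $\Gamma_\p\otimes\kos{\zeta}\neq0$ if and only if $\zeta\in\p$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the local-to-global principle and the minimality of $\Gamma_\p*\T_F$, which is what the first sentence means in \cite{BIKstrat,BIKcol}. Part (iii) is the usual formula for the support of a Koszul object \cite[Lemma~2.6]{BIKstrat}.

An injective homomorphism of finite groups $f\colon D\to F$ gives a map $f_*\colon V_D\to V_F$, where $f_*\rr=\{\zeta\mid f^*\zeta\in\rr\}$. It also gives a restriction functor $f^*\colon\T_F\to\T_D$, with $f^*(\kos{\zeta})\cong\kos{f^*\zeta}$. We need only the following special case of the subgroup theorem.

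\begin{lemma}\label{points}
Let $\rr\in V_D$ and $\p\in V_F$. Then $\Gamma_\rr\otimes f^*\Gamma_\p\ne0$ if and only if $\p=f_*\rr$.
\end{lemma}

\begin{proof}
The objects $Y\in\T_F$ with $\Gamma_\rr\otimes f^*Y=0$ form a localising tensor ideal $\mathcal K$. It does not contain $k$, so by (i) it misses at least one $\Gamma_\p$. It is therefore enough to show that $\Gamma_\p\notin\mathcal K$ forces $\p=f_*\rr$.

Let $\zeta\in H^*(F,k)$ be homogeneous. If $\zeta\in\p$, then by (ii) and (iii) the localising tensor ideal generated by $\kos{\zeta}$ contains $\Gamma_\p$. Thus $\kos{\zeta}\notin\mathcal K$, which by (iii) means that $f^*\zeta\in\rr$. Conversely, if $f^*\zeta\in\rr$, then the ideal generated by $\kos{f^*\zeta}$ contains $\Gamma_\rr$. As $\Gamma_\rr\otimes f^*\Gamma_\p\ne0$, we get $f^*(\kos{\zeta}\otimes\Gamma_\p)\ne0$, and so $\zeta\in\p$.
\end{proof}

\section{Induced idempotents}

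Let $V=\colim_{F\in\mathcal A_{\mathcal F}(G)}V_F$. A \emph{point} is a pair $a=(F,\p)$ with $F\le G$ finite and $\p\in V_F$. We write $[a]$ for its image in $V$, and set
\[
\kappa_a=\Gamma_\p\up_F^G\in\T_G.
\]
This object is non-zero, since $\Gamma_\p$ is. We now prove the three properties of the $\kappa_a$ described in the introduction.

\subsection{The detection property}
The first lemma is known, see \cite[Theorem~2.30]{K1}, and is the only place where the hierarchy is used directly. The proof is the usual induction, as in \cite{Benson,ET}.

\begin{lemma}\label{detect}
If $M\in\T_G$ restricts to zero in $\T_F$ for every finite $F\le G$, then $M=0$.
\end{lemma}

\begin{proof}
The module $M$ is one of the cycle modules $Z_n$ of an acyclic complex of projectives $P_*$. Putting $Z=\bigoplus Z_n$ and $P=\bigoplus P_n$, we obtain an exact sequence
\[
0\to Z\to P\to Z\to0.
\]
Each $Z_n\down_F$ is a shift of $M\down_F$, so $Z$ is projective over every finite subgroup. Also $Z$ is its own syzygy, so it is projective over any subgroup over which it has finite projective dimension.

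We claim that $Z$ is projective over each subgroup $H\le G$ in $\textup{H}_\alpha\Phi_k$. For $\alpha=0$ this follows from the definition of type $\Phi_k$. For $\alpha>0$, tensor $Z$ with the augmented cellular chain complex of the contractible complex on which $H$ acts. This gives a finite resolution of $Z\down_H$ whose terms are direct sums of modules induced from the restrictions of $Z$ to cell stabilisers, possibly twisted by a sign. These terms are projective by induction, which proves the claim.

It follows that $Z$ is projective over every finitely generated subgroup $H$, so $Z=\varinjlim_H kG\otimes_{kH}Z$ is flat. Over any ring, a flat module $Z$ with an exact sequence as above, with $P$ projective, is itself projective \cite[Theorem~2.5]{BG}. Hence so is its summand $M$.
\end{proof}

\begin{lemma}\label{generate}
The $\kappa_a$ generate $\T_G$ as a localising tensor ideal. Consequently, if a closed subcategory contains $\kappa_a*N$ for all points $a$, then it contains $N$.
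\end{lemma}

\begin{proof}
Let $\LL$ be the ideal they generate and let $F\le G$ be finite. The objects $Y\in\T_F$ such that $(X\otimes Y)\up\in\LL$ for all $X\in\T_F$ form a localising tensor ideal. It contains each $\Gamma_\p$, because $(X\otimes\Gamma_\p)\up$ is a summand of $X\up\otimes\kappa_{(F,\p)}$ by \eqref{mackey}. By Theorem~\ref{finite}(i) it contains $k$, and so $X\up\in\LL$ for all $X\in\T_F$.

Now induce a set of compact generators of $\T_F$ to $G$, for each finite $F$. The resulting objects are compact, since restriction preserves coproducts. By adjunction and Lemma~\ref{detect}, only the zero object is right orthogonal to all their shifts. They therefore generate $\T_G$ as a localising subcategory \cite[Lemma~2.2.1]{SS}, and so $\LL=\T_G$. The last assertion follows from \eqref{ideal}, as $\one*N\cong N$.
\end{proof}

\subsection{Minimality}
Theorem~\ref{finite}(ii) passes directly to $G$.

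\begin{lemma}\label{minimal}
If a closed subcategory $\C$ of $\T_G$ contains an object $M$ with $\kappa_a*M\neq0$, then it contains $\kappa_a*N$ for every $N\in\T_G$.
\end{lemma}

\begin{proof}
Write $a=(F,\p)$ and consider
\[
\D=\{L\in\T_F\mid I_F(X*L)\in\C\text{ for all }X\in\T_F\}.
\]
This subcategory is closed, because $X*(Y*L)\cong(X\otimes Y)*L$. By \eqref{star}, it contains $M\down$ and we have $\Gamma_\p*M\down\ne0$. Theorem~\ref{finite}(ii) now gives $\Gamma_\p*N\down\in\D$. Taking $X=k$, we find that $\kappa_a*N\cong I_F(\Gamma_\p*N\down)$ lies in $\C$.
\end{proof}

\subsection{Linking to the colimit}
The identifications made in $V$ are exactly those seen by the Mackey formula.

\begin{lemma}\label{orthogonal}
If $[a]\neq[b]$, then $\kappa_a\otimes\kappa_b=0$. If $[a]=[b]$, then $\kappa_a$ and $\kappa_b$ generate the same localising tensor ideal.
\end{lemma}

\begin{proof}
Write $a=(F,\p)$ and $b=(F',\q)$. By \eqref{mackey}, and since induction reflects zero, $\kappa_a\otimes\kappa_b\ne0$ if and only if
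\begin{equation}\label{summand}
\Gamma_\p\down_{D_g}\otimes c_g^*\Gamma_\q\neq0\quad\text{for some }g\in G.
\end{equation}
Suppose this holds. By Theorem~\ref{finite}(i), the object in \eqref{summand} remains non-zero after tensoring with $\Gamma_\rr$ for some $\rr\in V_{D_g}$. The same is then true of each of its two factors. By Lemma~\ref{points}, $\rr$ maps to $\p$ under the inclusion and to $\q$ under $c_g$. Hence $[a]=[b]$.

For the second assertion it suffices to treat a generating relation of the colimit. So we may assume that $D_g=F$ and $\q=(c_g)_*\p$ for some $g$. Then \eqref{summand} holds by Lemma~\ref{points}, and so $\kappa_a\otimes\kappa_b\neq0$. The tensor case of Lemma~\ref{minimal}, with $N=\one$, puts each of $\kappa_a$ and $\kappa_b$ in the ideal generated by the other.
\end{proof}

\section{Localising and colocalising subcategories}

By Lemma~\ref{orthogonal} and \eqref{ideal} with $\C=0$, the vanishing of $\kappa_a*M$ depends only on $[a]$. For an object $M$, a closed subcategory $\C$, and a subset $U\subseteq V$, define
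\[
\sigma(M)=\{[a]\mid\kappa_a*M\ne0\},\qquad
\sigma(\C)=\bigcup_{M\in\C}\sigma(M),\qquad
\C(U)=\{M\mid\sigma(M)\subseteq U\}.
\]
The subcategory $\C(U)$ is closed, since $\kappa_a*-$ is exact, preserves sums, and commutes with $X*-$. The two cases of the next theorem are the two bijections of Theorem~\ref{intro}.

\begin{theorem}\label{main}
The maps $\C\mapsto\sigma(\C)$ and $U\mapsto\C(U)$ are mutually inverse bijections between the closed subcategories of $\stabcat(kG)$ and the subsets of $V$.
\end{theorem}

\begin{proof}
Let $\C$ be closed and put $U=\sigma(\C)$, so that $\C\subseteq\C(U)$. Take $N\in\C(U)$ and a point $a$. If $[a]\notin U$, then $\kappa_a*N=0$. If $[a]\in U$, then $\kappa_a*N\in\C$ by Lemma~\ref{minimal}. Hence $N\in\C$ by Lemma~\ref{generate}, and so $\C=\C(U)$.

Now let $U\subseteq V$ be arbitrary. Clearly $\sigma(\C(U))\subseteq U$. For equality it is enough to find, for each point $a$, an object $M$ with $\sigma(M)=\{[a]\}$. Take $M=\kappa_a$ in the tensor case and $M=\hom(\kappa_a,\kappa_a)$ in the hom case. Lemma~\ref{orthogonal} gives $\kappa_b*M=0$ for $[b]\neq[a]$. On the other hand $M\ne0$, because $\kappa_a\neq0$, so $\sigma(M)$ is non-empty by Lemma~\ref{generate} applied to the zero subcategory.
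\end{proof}

These are the same bijections as in \cite{K2}. Indeed, in the tensor case \eqref{projection} shows that $\sigma(M)$ is the union of the images in $V$ of the supports $\{\p\in V_F\mid\Gamma_\p\otimes M\down_F\neq0\}$, which is the support considered by Benson \cite{Benson}. The two kinds of subcategory correspond by orthogonality, as follows.

\begin{proposition}
The map $\LL\mapsto\LL^\perp$ is a bijection from the localising tensor ideals to the colocalising hom-closed subcategories, with inverse $\C\mapsto{}^\perp\C$. It corresponds to taking complements in $V$.
\end{proposition}

\begin{proof}
Let $U=\sigma(\LL)$. The ideal generated by the $\kappa_a$ with $[a]\in U$ also has support $U$, so it equals $\LL$. Since $\LL$ is an ideal, $M\in\LL^\perp$ if and only if $\hom(X,M)=0$ for all $X\in\LL$. By \eqref{ideal}, this holds if and only if $\hom(\kappa_a,M)=0$ for all $[a]\in U$. Thus $\LL^\perp$ is the subcategory $\C(V\setminus U)$ of the hom case, and $\LL\mapsto\LL^\perp$ is bijective. Finally, ${}^\perp(\LL^\perp)$ is a localising tensor ideal with the same right orthogonal as $\LL$, so it equals $\LL$.
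\end{proof}

\begin{remark}
Dalezios and G\'omez \cite{DG} define a proper stable module category for every group. Over a regular noetherian ring it has the formal properties used in Section~\ref{setup}, and Lemma~\ref{detect} holds for it by construction. The proof of Theorem~\ref{main} therefore applies to that category as well, with no restriction on $G$.
\end{remark}

\end{document}
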